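\documentclass[11pt]{amsart}

\usepackage[a4paper,hmargin=3.5cm,vmargin=4cm]{geometry}
\usepackage{amsfonts,amssymb}
\usepackage[utf8]{inputenc}
\usepackage{times}
\usepackage{enumerate}
\usepackage{mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand\Cscr{\mathscr{C}}
\newcommand\Oscr{\mathscr{O}}
\newcommand\Pscr{\mathscr{P}}
\newcommand\C{\mathbb{C}}
\newcommand\R{\mathbb{R}}
\newcommand\wt{\widetilde}

\begin{document}

\thispagestyle{empty}

\begin{center}
{\bf\LARGE A short construction of Stein neighbourhoods\\[1mm]
of bordered curves attached to\\[2mm]
holomorphically convex sets}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace*{0.8cm}

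\begin{quote}
{\small
\noindent{\bf Abstract}\hspace*{0.1cm}
Let $A$ be a compact bordered complex curve and $K$ a compact holomorphically convex set in a complex space, with $A\cap K$ being $\Oscr(A)$-convex. Forstneri\v c proved that $A\cup K$ is a Stein compact if $bA$ is of class $\Cscr^2$. We give a short proof which uses only elementary operations with plurisubharmonic functions and the solution of the Levi problem. It also applies to boundaries of class $\Cscr^1$.

\vspace*{0.2cm}
\noindent{\bf Keywords}\hspace*{0.1cm} Stein compact, complex curve, plurisubharmonic function

\vspace*{0.1cm}
\noindent{\bf MSC (2020):}\hspace*{0.1cm} 32E10; 32E20; 32U05

\vspace*{0.1cm}
\noindent{\bf } }
\end{quote}

\section{Introduction}\label{sec:intro}

A compact set in a complex space is a {\em Stein compact} if it has a basis of open Stein neighbourhoods. The model for most constructions of such neighbourhoods is Siu's theorem \cite{Siu1976} that a locally closed Stein subvariety has arbitrarily small Stein neighbourhoods, with the proofs given later by Col\c{t}oiu \cite{Coltoiu1990} and Demailly \cite{Demailly1990}. Siu's theorem does not cover subvarieties with boundary, which need not extend past the boundary. The purpose of this paper is to give a simple proof of the following result. The terminology is recalled in Section \ref{sec:prelim}.

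\begin{theorem}\label{th:main}
Let $A$ be a compact complex curve with embedded $\Cscr^1$ boundary in a complex space $X$, each irreducible component of $A$ having nonempty boundary. Let $K\subset X$ be a compact holomorphically convex set. If $A\cap K$ is $\Oscr(A)$-convex, then $A\cup K$ is a Stein compact.
\end{theorem}

For boundaries of class $\Cscr^2$ this is due to Forstneri\v c \cite[Theorem 1.1]{Forstneric2022}, who names $\Cscr^1$ as the regularity one would like to have. The case of a $\Cscr^2$ boundary disjoint from $K$ had been settled by Drinovec Drnov\v sek and Forstneri\v c \cite[Theorem 2.1]{DF2007}.

The proof in \cite{Forstneric2022} first passes to a more regular pair $(A,K)$. It shows that the union of such a pair is even holomorphically convex, a point we do not address, by building up $A$ one disc at a time and determining a hull at each step. Its tools include Stolzenberg's theorem on hulls of curves \cite{Stolzenberg1966}, boundary regularity and boundary uniqueness for analytic sets, the embedding theorem for Stein spaces, and the extension lemmas for plurisubharmonic functions from \cite{DF2007}. We use none of these results. Our only deep tool is Narasimhan's solution of the Levi problem, which is needed in \cite{Forstneric2022} as well.

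The idea is as follows. Take a strongly plurisubharmonic function $\phi$ near $A\cup K$ such that $\{\phi\le 0\}$ is a compact neighbourhood of $K$ (Lemma \ref{lem:phi}). Locally, $A$ is a graph $w=g(z)$ over a closed planar domain $D$. We would like to impose the pseudoconvex conditions $|w-g(z)|\,e^{N\phi}\le 1$ for a large $N$, but they make no sense for $z\notin D$. So we first remove the points with $z\notin D$, using the Green function of a small planar domain adjacent to $D$ (Lemma \ref{lem:barrier}). This is possible even where $bA$ enters $\{\phi\le 0\}$, provided that we take for $z$ the Levi polynomial of $\phi$. On the remaining set the local conditions are patched in a single step.

The patching device comes from \cite{Coltoiu1990,Demailly1990}. In \cite[Section 2]{DF2007} it is applied, as it is here, on a set of points lying over the curve. Poletsky \cite{Poletsky2013} combined such patching with local holomorphic approximation to find Stein neighbourhoods of graphs, and we follow him in this. Lemma \ref{lem:phi} is a version of \cite[Lemma 2.4]{DF2007}. We prove it directly by the known method of chains of bump functions; see Demailly \cite{Demailly1990} and Napier and Ramachandran \cite{NR2004}. The ingredient which appears to be new is Lemma \ref{lem:barrier}. It allows these methods to work when $bA$ meets $K$.

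\section{Preliminaries}\label{sec:prelim}

We only work near a compact set, and a complex space is Stein if and only if its reduction is Stein. Hence we may take $X$ to be paracompact and reduced. A {\em chart at} $p\in X$ is a holomorphic embedding of a neighbourhood of $p$ onto a closed subvariety of a domain in some $\C^n$, $n\ge 2$, sending $p$ to $0$. A function on $X$ is smooth, plurisubharmonic, or strongly plurisubharmonic if in charts it is locally the restriction of such a function. We write $bV$ for the boundary of $V$, and ``near'' means ``in a neighbourhood of''.

We shall often use the following remark: if $u$ and $v$ are smooth and $v$ is strongly plurisubharmonic near a compact set, then so is $u+mv$ for all large $m$. We fix a smooth convex function $\kappa:\R\to[0,\infty)$ with $\kappa=0$ on $(-\infty,0]$ and $\kappa'>0$ on $(0,\infty)$.

A compact set $K\subset X$ is {\em holomorphically convex} if it is $\Oscr(\Omega)$-convex in some open Stein neighbourhood $\Omega$. It is standard that $\Omega$ then carries a smooth strongly plurisubharmonic function $\sigma$ and a smooth plurisubharmonic function $\rho\ge 0$ with zero set $K$; see \cite[Proposition 2.5.1]{Forstneric2017}. (For $\rho$ one takes a rapidly convergent series $\sum_k \epsilon_k\,\kappa(|f_k|^2-1)$, where $f_k\in\Oscr(\Omega)$ and the union of the sets $\{|f_k|>1\}$ is $\Omega\setminus K$.)

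\begin{definition}\label{def:barrier}
A {\em barrier} on an open set $W\subset X$ is a continuous function $\tau:W\to[0,\infty)$ which is plurisubharmonic near its zero set.
\end{definition}

A finite sum of barriers is a barrier, and its zero set is the intersection of their zero sets.

\begin{proposition}\label{prop:Stein}
If an open set $W\subset X$ carries a smooth strongly plurisubharmonic function $\phi$ and a barrier $\tau$ with compact zero set $L$, then $L$ has an open Stein neighbourhood in $W$.
\end{proposition}

\begin{proof}
Choose an open neighbourhood $V\Subset W$ of $L$ on which $\tau$ is plurisubharmonic, and a number $\eta>0$ with $\tau>\eta$ on $bV$. Then $\phi+1/(\eta-\tau)$ is a continuous strongly plurisubharmonic exhaustion function on $\{x\in V:\tau(x)<\eta\}$. By Narasimhan's theorem \cite{Narasimhan1962}, a complex space with such a function is Stein.
\end{proof}

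As in \cite{DF2007,Forstneric2022}, the hypotheses on the compact set $A$ in Theorem \ref{th:main} mean the following.
\begin{enumerate}[\rm (i)]
\item $A\setminus bA$ is a closed subvariety of $X\setminus bA$ of pure dimension one, none of whose irreducible components is compact.
\item In a chart at any point of $bA$, the set $A$ is a real two-dimensional $\Cscr^1$ submanifold with boundary $bA$.
\end{enumerate}
Thus the singular locus $A_{\rm sing}$ is a finite subset of $A\setminus bA$. The set $A\cap K$ is {\em $\Oscr(A)$-convex} if for each $p\in A\setminus K$ some function $f$, continuous on $A$ and holomorphic on $A\setminus bA$, satisfies $|f(p)|>\max_{A\cap K}|f|$. From now on $A$ and $K$ are as in Theorem \ref{th:main}, and
\[
	S=K\cup A_{\rm sing}.
\]
The convexity of $A\cap K$ enters only through the following familiar fact.

\begin{lemma}\label{lem:components}
Every connected component of $A\setminus S$ meets $bA$.
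\end{lemma}

\begin{proof}
Suppose that a component $\Gamma$ misses $bA$. Since $\overline\Gamma\subset\Gamma\cup S$, the set $\overline\Gamma\setminus K$ is an irreducible component of the curve $A\setminus(bA\cup K)$. It is not compact by (i), so $\overline\Gamma$ meets $K$. The maximum principle gives $|f|\le\max_{A\cap K}|f|$ on $\Gamma$ for every $f$ as above, a contradiction.
\end{proof}

Next we describe $A$ locally. The transition between two charts extends locally to a holomorphic map of the ambient spaces, so it is locally Lipschitz. Hence the Euclidean distances to $A$ in two charts at $p\in A$ are comparable near $p$, that is, each is at most a constant multiple of the other. Patching these distances by a partition of unity, we get a continuous function $d\ge0$ on $X$ with zero set $A$ which is comparable near each $p\in A$ to the distance to $A$ in any chart at $p$.

Let $p\in A\setminus A_{\rm sing}$. The tangent plane $T_pA$ is a complex line; for $p\in bA$ this holds by continuity. Let $(z,w)\in\C\times\C^{n-1}$ be a chart at $p$ such that $dz\ne0$ on $T_pA$. By the inverse function theorem, after shrinking the chart and rotating $z$, the curve $A$ is given in it by
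\begin{equation}\label{eq:graph}
	z\in D,\qquad w=g(z).
\end{equation}
Here $D=\C$ if $p\notin bA$, and $D=\{x+iy: y\le h(x)\}$ for a $\Cscr^1$ function $h$ with $h(0)=0$ if $p\in bA$. The map $g$ is defined and of class $\Cscr^1$ near $0$, and it is holomorphic at interior points of $D$. We call such a chart {\em adapted}.

On the part of $\{z\in D\}$ close to $p$, the map $F(z,w)=w-g(z)$ has two properties.
\begin{enumerate}[\rm (a)]
\item $C^{-1}d\le|F|\le Cd$ for some constant $C>0$.
\item $F$ is a uniform limit of maps holomorphic in neighbourhoods of this set.
\end{enumerate}
Indeed, (a) holds because $g$ is Lipschitz. For (b) take the maps $w-g(z-it)$ and let $t\searrow0$.

\section{Proof of Theorem \ref{th:main}}\label{sec:proof}

Fix an open neighbourhood $U$ of $A\cup K$. We shall find a compact set $L$ with $A\cup K\subset L\subset U$ to which Proposition \ref{prop:Stein} applies. The first lemma provides the strongly plurisubharmonic function.

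\begin{lemma}\label{lem:phi}
There are an open set $W$ with $A\cup K\subset W\subset U$ and a smooth strongly plurisubharmonic function $\phi$ on $W$ such that $\phi<0$ on $S$, the set $\{\phi\le0\}$ is compact, and $0$ is a regular value of $\phi|_{bA}$.
\end{lemma}

\begin{proof}
Let $\Pscr$ be the convex cone of smooth plurisubharmonic functions $v\ge0$ which are defined near $A\cup K$ and vanish near $S$. Let $G$ be the set of points of $A\setminus S$ near which some $v\in\Pscr$ is positive and strongly plurisubharmonic. We claim that $G=A\setminus S$. As $G$ is open in $A\setminus S$, by Lemma \ref{lem:components} it suffices to show that $G$ contains $bA\setminus S$ and is closed in $A\setminus S$.

Take an adapted chart at $p\in A\setminus S$. For small $r>0$, the set $A_0=\{(z,g(z)):z\in D,\ |z|\le r\}$ misses $S$, and its relative boundary in $A\cup K$ lies in $\{|z|=r\}$. Fix $c>4r^{-2}+\max_{A_0}(|z|^2+|w|^2)$. For $a\in\C$ with $0<|a|<c^{-1/2}$, the function
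\[
	u=|z-a|^{-2}+|z|^2+|w|^2-c
\]
is strongly plurisubharmonic on $\{z\ne a\}$, positive at $p$, and negative on $A_0\cap\{|z|=r\}$.

If $p\in bA$, choose $a\notin D$. Then $\kappa\circ u$ is smooth near $A_0$ and vanishes near its relative boundary. Extending it by zero near the rest of $A\cup K$ gives an element of $\Pscr$ which shows that $p\in G$.

If $p\notin bA$ is an accumulation point of $G$, choose $a=z(q)$ with $q\in G\cap A_0$. Some $v_1\in\Pscr$ is strongly plurisubharmonic near $A_1=A_0\cap\{|z-a|\le\delta\}$, where $0<\delta<|a|$ is small. Multiply $\kappa\circ u$ by a smooth nonnegative function of $z$ which vanishes near $a$ and equals $1$ for $|z-a|\ge\delta$, and extend by zero as before. The resulting smooth function $v_0\ge0$ is plurisubharmonic near every point of $(A\cup K)\setminus A_1$. Hence $v_0+mv_1\in\Pscr$ for large $m$, and again $p\in G$. This proves the claim.

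On a neighbourhood of $S$ there are a smooth strongly plurisubharmonic function $\sigma$ and a smooth plurisubharmonic function $\rho\ge0$ with zero set $S$. (Near each of the finitely many points of $S\setminus K$, take for both the squared norm in a chart.) Let $\chi\ge0$ be smooth, compactly supported in this neighbourhood, and equal to $1$ on an open set $O\supset S$. By the claim and compactness, some $v\in\Pscr$ is positive and strongly plurisubharmonic near $A\setminus O$. Put
\[
	\phi_0=\chi\rho+mv,\qquad \phi_1=\chi\sigma+mv
\]
with $m$ large. If $W\Subset U$ is a small open neighbourhood of $A\cup K$, then near $\overline W$ the function $\phi_1$ is strongly plurisubharmonic, and $\phi_0\ge0$ is plurisubharmonic with zero set $S$. For large $m'$ the function $\psi=\phi_1+m'\phi_0$ thus satisfies $\sup_S\psi<\inf_{bW}\psi$. By Sard's theorem, which holds for $\Cscr^1$ functions of one real variable, $\psi|_{bA}$ has a regular value $c'$ strictly between these two numbers. Take $\phi=\psi-c'$ on $W$.
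\end{proof}

Fix such $W$ and $\phi$, and consider the compact set
\[
	E=A\cup\{\phi\le0\}\subset W.
\]
The second lemma removes the points at which the maps $w-g(z)$ are not available.

\begin{lemma}\label{lem:barrier}
There are an open set $W'$ with $E\subset W'\subset W$ and a barrier $\tau$ on $W'$ whose zero set $Z$ contains $A\cup K$ and has the following property: at every point $p\in bA$ with $\phi(p)\ge0$ there is an adapted chart in which $Z\subset\{z\in D\}$ near $p$.
\end{lemma}

\begin{proof}
Let $p\in bA$ and $\phi(p)\ge0$, so that $p\notin K$. We first find an adapted chart at $p$, with domain in $W\setminus K$, such that
\begin{equation}\label{eq:fibre}
	E\cap\{z=0\}=\{p\}.
\end{equation}
If $\phi(p)>0$, any small adapted chart will do. If $\phi(p)=0$, extend $\phi$ to a strongly plurisubharmonic function in a chart $\zeta$ at $p$ and write its Taylor expansion as
\[
	\phi(\zeta)=\operatorname{Re}z(\zeta)+\mathcal L(\zeta)+o(|\zeta|^2),
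\]
where $z$ is a holomorphic polynomial of degree at most two with $z(0)=0$, and $\mathcal L$ is the positive definite Levi form. Since $p$ is not a critical point of $\phi|_{bA}$, we have $dz\ne0$ on $T_pA$. So, up to a rotation, $z$ is the first coordinate of an adapted chart $(z,w)$. If the chart is small, then $\phi>0$ on $\{z=0\}\setminus\{p\}$. Together with \eqref{eq:graph} this gives \eqref{eq:fibre}.

Choose a small $R>0$. By \eqref{eq:fibre}, for all small $r>0$ the set $B=\{|z|\le r,\ |w|\le R\}\subset X$ is compact and its face $H=B\cap\{|w|=R\}$ misses $E$. Choose $s>0$ so small that the simply connected domain
\[
	Q=\{x+iy:\ |x|<s,\ \ h(x)<y<h(x)+s\}
\]
is relatively compact in $\{|z|<r\}$. Note that $Q\cap D=\varnothing$ and that $Q\cup D$ is a neighbourhood of $0$. Let $\Phi$ be a conformal map of $Q$ onto the unit disc, and set
\[
	\theta=\min\{1,-\log|\Phi|\}\ \ \text{on }Q,\qquad \theta=0\ \ \text{on }\C\setminus Q.
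\]
The function $\theta$ is continuous, since $|\Phi|\to1$ at $bQ$, and it is positive exactly on $Q$. It is subharmonic on $\{\theta<1\}$, because it is harmonic on $\{0<\theta<1\}$ and the sub-mean value inequality is trivial at its zeros.

Put $\tau_p=\theta\circ z$ on $B$ and $\tau_p=0$ on $W\setminus B$. Since $\theta$ vanishes near the circle $|z|=r$, this is a barrier on the neighbourhood $W\setminus H$ of $E$. It vanishes on $A\cup K$, because $z\in D$ on $A\cap B$ and $K\cap B=\varnothing$. In some open neighbourhood of $p$ its zero set lies in $\{z\in D\}$.

Finitely many of these neighbourhoods cover the compact set $bA\cap\{\phi\ge0\}$. Let $W'$ be $W$ with the corresponding faces $H$ removed, and let $\tau$ be the sum of the corresponding functions $\tau_p$. The required charts are translates of the ones just used.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Let $W'$, $\tau$ and $Z$ be as in Lemma \ref{lem:barrier}. Choose an open set $V$ with $E\subset V\Subset W'$. Then $d$ and $\phi$ are positive on $bV$, and $Y=Z\cap\overline V$ is a compact set containing $A\cup K$.

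Every point $p\in Y$ with $\phi(p)\ge0$ has an open neighbourhood $U_p\Subset W\setminus K$ such that $Y\cap\overline U_p$ carries a map $F$ with properties (a) and (b) from the end of Section \ref{sec:prelim}. If $p\notin A$, take $F=1$. If $p\in A$, then $p\notin S$ and we take $F=w-g(z)$ in an adapted chart, using the chart from Lemma \ref{lem:barrier} when $p\in bA$.

By compactness we can select finitely many such pairs $(U_j,F_j)$, with a common constant $C$ in (a), and smooth functions $\chi_j$ with compact support in $U_j$, such that the sets $\{\chi_j=1\}$ cover $Y\cap\{\phi\ge0\}$. Fix $\epsilon>0$ so small that all the functions
\[
	\psi_j=\phi-\epsilon(1-\chi_j)
\]
are plurisubharmonic on $W$. Set $C_1=\max\{2C,\max_Yd\}$ and fix $N>0$ so large that
\begin{equation}\label{eq:N}
	e^{N\phi}d>C_1\ \ \text{on }bV
	\qquad\text{and}\qquad CC_1e^{-N\epsilon}<\tfrac12 .
\end{equation}
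By (b) there are holomorphic maps $\wt F_j$ near $Y\cap\overline U_j$ such that
\begin{equation}\label{eq:approx}
	e^{N\psi_j}|\wt F_j-F_j|<\tfrac12\quad\text{on }Y\cap\overline U_j.
\end{equation}
The function $u_j=e^{N\psi_j}|\wt F_j|=\exp(N\psi_j+\log|\wt F_j|)$ is continuous and plurisubharmonic near $Y\cap\overline U_j$. Define
\[
	L=\{x\in Y:\ u_j(x)\le1\ \text{for every $j$ such that}\ x\in U_j\}.
\]
This set is compact, since the sets $U_j$ are open. It contains $K$, which misses every $U_j$. It also contains $A$, by \eqref{eq:approx} and because $F_j=0$ on $A\cap U_j$.

We claim that
\begin{equation}\label{eq:estimate}
	e^{N\phi}d\le C_1\quad\text{on }L.
\end{equation}
This is clear where $\phi<0$. At any other point of $L$ we have $\chi_k=1$ for some $k$. There $\psi_k=\phi$, so $e^{N\phi}d\le Ce^{N\psi_k}|F_k|\le C(u_k+\frac12)\le C_1$.

By \eqref{eq:N} and \eqref{eq:estimate}, $L$ misses $bV$, so $L\subset V$. Moreover, $\psi_j=\phi-\epsilon$ on $bU_j$, and hence
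\[
	u_j\le Ce^{-N\epsilon}e^{N\phi}d+\tfrac12\le CC_1e^{-N\epsilon}+\tfrac12<1
	\quad\text{on }L\cap bU_j.
\]
Therefore the function $\tau_j$, equal to $\max\{u_j-1,0\}$ in $U_j$ and to $0$ outside $U_j$, is well defined, continuous and plurisubharmonic near $L$. On a small open neighbourhood of $L$ in $V$, the sum $\tau+\sum_j\tau_j$ is a barrier whose zero set is exactly $L$. As $\phi$ is strongly plurisubharmonic there, Proposition \ref{prop:Stein} gives an open Stein set $\Omega$ with $A\cup K\subset L\subset\Omega\subset U$.
\end{proof}

\end{document}
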